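# The Complete One-Loop Electromagnetic Contribution to Lepton $g-2$ in a Thick Brane-World

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider leptons and photons confined to a thick, possibly warped, brane and sum the one-loop electromagnetic correction to $g-2$ over both towers of excited states, for arbitrary profiles and with no cut-off. If the two chiralities share a profile and the photon lives in a periodic box, the shift lies between $-\pi\alpha m^2/72m_b^2$ and $\pi\alpha m^2/9m_b^2$, where $m$ is the lepton mass and $m_b$ the mass of the first excited photon. For distinct profiles we obtain a general formula at leading order in the Higgs field. We show that monotonic kinks and a Higgs profile of one sign give no chiral enhancement, however small the overlap of the two chiralities. The thin wall limit is found in closed form, and the excited leptons in general do not decouple from it.

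## I. Introduction

Extra spatial dimensions were first introduced to unify gravity with electromagnetism [1]. They returned to particle physics with the proposal that the Standard Model (SM) lives on a brane in a large [2] or warped [3] space. A brane built from fields has a thickness. The kink of a scalar field traps chiral fermions [4], and separating the two chiralities of a lepton inside the brane makes its mass exponentially small [5]. Each trapped particle comes with a tower of excited states, which contribute to loops.

Casadio, Gruppuso and Venturi [6] estimated the resulting electromagnetic (EM) correction to $\Delta=(g-2)/2$. They kept one excited level for the lepton (of mass $m_f$) and one for the photon, and cut off the loop momentum at $m_f$. They found a term linear in $m/m_f$, which gave limits on $m_f$ of 5 to 10 TeV. Appelquist and Dobrescu [7] pointed out that chiral couplings make the correction quadratic in $m$, and computed it for flat (universal) profiles. Other flat backgrounds were treated in Refs. [8,9].

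With non-trivial profiles every photon level couples to every lepton level. For piecewise constant bulk masses, Huang, Kong and Park [10] kept part of this double sum and left the size and convergence of the rest open. Beneke, Dey and Rohrwild [11] obtained the complete gauge boson contribution in the Randall-Sundrum background by numerical integration. They observed that it depends only mildly on the bulk masses and is enhanced by the excited fermions [11,12]. Dipole operators with a bulk Higgs in that background were studied in Ref. [13]. Most of these works include the weak interactions, but each concerns a particular family of profiles. We know of no formula for arbitrary profiles, nor of a bound which is uniform in them.

In this letter we supply both, for the EM interaction of one lepton flavour. Inside the brane the metric is

$$ds^2=a^2(y)\left(\eta_{\mu\nu}\,dx^\mu dx^\nu+dy^2\right),\qquad |y|\le L_b ,\tag{1}$$

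and bulk gravitons are neglected. For a common lepton profile, which includes the model of Ref. [6], we obtain a formula exact in $m$, Eq. (11), and the bounds (14) and (15). For arbitrary left, right and Higgs profiles we obtain the formula (22), the uniform bound (29) and the thin wall limit (31).

## II. Effective four-dimensional action

We take two five-dimensional fermions, whose zero modes are the left and right handed lepton. After the rescaling $\Psi_i\to a^{-2}\Psi_i$, and in the gauge $A_y=0$, the Lagrangian is

$$\begin{aligned}\mathcal L_{(5)}={}&-\tfrac14\,w\,F_{MN}F^{MN}-h\left(\bar\Psi_1\Psi_2+\bar\Psi_2\Psi_1\right)\\&+\bar\Psi_1\left(i\gamma^\mu D_\mu-\gamma^5\partial_y-\Phi_1\right)\Psi_1+\bar\Psi_2\left(i\gamma^\mu D_\mu-\gamma^5\partial_y+\Phi_2\right)\Psi_2 ,\end{aligned}\tag{2}$$

where $\gamma^5=\Pi_L-\Pi_R$. The kinks $\Phi_i(y)$ and the Higgs profile $h(y)$ are bounded real functions, in which a factor $a$ has been absorbed. The smooth function $w(y)>0$ contains the warp factor and any dielectric function that confines the photon. We normalize $\int w\,dy=1$, so that the charge $e$ in $D_\mu$ is the four-dimensional one.

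The photon is expanded as $A_\mu=\sum_k\chi_k(y)A_\mu^{(k)}$, with

$$-(w\chi_k')'=\mu_k^2\,w\,\chi_k ,\qquad \chi_0=1,\quad\mu_0=0,\tag{3}$$

and the modes are orthonormal with weight $w$. We allow two kinds of boundary conditions. The *Neumann* case has $\chi_k'(\pm L_b)=0$ and any $w$. The *box* of Ref. [6] is periodic, with $w=1/2L_b$ and

$$\chi_k=\sqrt2\,(\cos\mu_ky,\ \sin\mu_ky),\qquad \mu_k=k\,m_b,\qquad m_b=\pi/L_b .\tag{4}$$

Here the two degenerate modes form a vector, and products of modes are scalar products. As in Ref. [6], the constant mode of $A_y$ in the box is left out.

Sums over $k$ will run over $k\ge1$. With $\|\chi_k\|=\max_y|\chi_k(y)|$, we define

$$G(y,y')=\sum_k\frac{\chi_k(y)\chi_k(y')}{\mu_k^2},\qquad S=\sum_k\frac{\|\chi_k\|^2}{\mu_k^2},\qquad C=\sup_{\beta>0}\sum_k\frac{\beta\,\|\chi_k\|^2}{\beta^2+\mu_k^2}.\tag{5}$$

These depend on the photon sector only. In the box, $S=L_b^2/3$ and $C=L_b$. In the Neumann case they are finite by the standard Sturm-Liouville asymptotics

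$$\chi_k=\frac{\cos\mu_k(y+L_b)}{\sqrt{L_b\,w}}+O(1/k),\qquad\mu_k=\frac{\pi k}{2L_b}+O(1/k).\tag{6}$$

For the fermions we introduce $Q_i=\partial_y+\Phi_i$, as in Refs. [5,6]. In the basis $(\Psi_{1L},\Psi_{1R},\Psi_{2R},-\Psi_{2L})$, the mass terms of Eq. (2) define the operator

$$\mathcal M=\begin{pmatrix}0&Q_1^\dagger&h&0\\ Q_1&0&0&-h\\ h&0&0&Q_2^\dagger\\ 0&-h&Q_2&0\end{pmatrix}.\tag{7}$$

The second and fourth components vanish at $y=\pm L_b$, which makes $\mathcal M$ self-adjoint.

The operator $\mathcal M$ exchanges the two chiralities. A four-dimensional Dirac fermion of mass $M_n$, with normalized left and right wave functions $L_n$ and $R_n$, therefore corresponds to two eigenvectors $(L_n\pm R_n)/\sqrt2$ with eigenvalues $\pm M_n$. We call $\ell$ the eigenvector of the observed lepton, $\mathcal M\ell=m\,\ell$. The vector and axial couplings of $A^{(k)}_\mu$ between this lepton and the level $n$ are, in units of $e$, the overlaps of $\chi_k\ell$ with those two eigenvectors.

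For $h=0$ there are exactly two zero modes, $(u_1,0,0,0)$ and $(0,0,u_2,0)$, where $Q_iu_i=0$, $u_i>0$ and $\int u_i^2\,dy=1$. To first order in $h$,

$$m=\int h\,u_1u_2\,dy,\qquad\text{and we set}\qquad\rho=\frac{h\,u_1u_2}{m}.\tag{8}$$

We write $\langle\cdot\rangle_i$ and $\langle\cdot\rangle_\rho$ for averages with the weights $u_i^2$ and $\rho$, and $H_i=Q_i^\dagger Q_i$.

## III. Anomalous magnetic moment

We use one known four-dimensional result [14]. Let a neutral vector boson of mass $\mu$ couple the lepton to a fermion of equal charge and mass $M$, with vector and axial couplings $eg_V$ and $eg_A$. Its contribution to $\Delta$, longitudinal polarization included, is $(\alpha/2\pi)\left[g_V^2I(M)+g_A^2I(-M)\right]$, where

$$I(M)=\int_0^1dx\,\frac{2x(1-x)\left[(x-2)m^2+2mM\right]+x^2m\,(m-M)^2\left[M+(1-x)m\right]/\mu^2}{(1-x)(\mu^2-xm^2)+xM^2}.\tag{9}$$

The sum over the whole lepton tower is then an expectation value of $I(\mathcal M)$. It exists because $I$ grows at most linearly and $\chi_k\ell$ is in the domain of $\mathcal M$. The massless photon gives only the Schwinger term, since $\chi_0\ell=\ell$. The excited photons give

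$$\delta\Delta=\frac{\alpha}{2\pi}\sum_k\langle\chi_k\ell|\,I(\mathcal M)\,|\chi_k\ell\rangle\equiv\frac{\alpha}{2\pi}\,m^2f ,\tag{10}$$

with $\mu=\mu_k$ in each term. We shall often drop the index $k$.

We begin with a common profile, $\Phi_1=\Phi_2$, and a constant $h=m$. This is the setting of Ref. [6], with the mass term retained for the excited levels as well. Then $\ell=(u,0,u,0)/\sqrt2$ exactly, and

$$\mathcal M^2=m^2+\mathrm{diag}\,(Q^\dagger Q,\,QQ^\dagger,\,Q^\dagger Q,\,QQ^\dagger).$$

For any function $g$ it follows that

$$\langle\chi\ell|g(\mathcal M^2)|\chi\ell\rangle=\langle\chi u|g(m^2+H)|\chi u\rangle,$$

and an extra factor $\mathcal M$ multiplies this by $m$. In Eq. (9) we may thus replace $M^2\to m^2+H$, $M\to m$ and $M^3\to m(m^2+H)$. The product $(m-M)^2[M+(1-x)m]$ becomes $-xmH$, and we obtain, to all orders in $m$,

$$f=\sum_k\int_0^1dx\;\Big\langle\chi_ku\,\Big|\,\frac{x^2\left[2(1-x)-xH/\mu_k^2\right]}{(1-x)\mu_k^2+x^2m^2+xH}\,\Big|\,\chi_ku\Big\rangle .\tag{11}$$

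On an eigenvalue $\lambda\ge0$ of $H$ the integrand equals

$$\frac{x^2}{\mu^2}\left[-1+\frac{3(1-x)\mu^2+x^2m^2}{(1-x)\mu^2+x^2m^2+x\lambda}\right].\tag{12}$$

This is convex in $\lambda$ and lies between $-x^2/\mu^2$ and $2x^2/\mu^2$. The eigenfunctions $u^{(n)}$ of $H$ obey the completeness and Thomas-Reiche-Kuhn sum rules

$$\sum_n|\langle u^{(n)}|\chi u\rangle|^2=\langle\chi^2\rangle,\qquad\sum_n\lambda_n|\langle u^{(n)}|\chi u\rangle|^2=\langle\chi'^2\rangle ,\tag{13}$$

the second because $Q(\chi u)=\chi'u$. The double sum therefore converges absolutely for every profile, and $-S/3\le f\le2S/3$.

In the box $\chi_k^2=2$ and $\chi_k'^2=2\mu_k^2$, so the mean value of $\lambda$ is $\mu_k^2$ whatever the profile. By Jensen's inequality, the $k$-th term of Eq. (11) is at least

$$2\int_0^1\frac{x^2(2-3x)}{\mu_k^2+x^2m^2}\,dx\ \ge\ \frac{2}{\mu_k^2+4m^2/9}\int_0^1x^2(2-3x)\,dx\ \ge\ -\frac{1}{6\mu_k^2}.$$

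The first step holds because the numerator changes sign at $x=2/3$ and the denominator increases with $x$. Hence $-S/12\le f\le2S/3$, that is

$$-\frac{\pi\alpha}{72}\,\frac{m^2}{m_b^2}\ \le\ \delta\Delta\ \le\ \frac{\pi\alpha}{9}\,\frac{m^2}{m_b^2}.\tag{14}$$

The masses of the excited leptons do not appear.

For $m\ll\mu_1$, the $x$ integral of Eq. (12) is $F(\lambda/\mu^2)/\mu^2$, with

$$F(r)=-\frac13+3\int_0^1\frac{x^2(1-x)}{1-x+rx}\,dx,\qquad F(0)=\frac23,\quad F(1)=-\frac1{12},\quad F(\infty)=-\frac13 .$$

Applying Jensen's inequality to the whole double sum gives, in any geometry,

$$\mathcal G\,F(\mathcal G'/\mathcal G)\le f\le\frac23\,\mathcal G,\qquad\mathcal G=\sum_k\frac{\langle\chi_k^2\rangle}{\mu_k^2},\quad\mathcal G'=\sum_k\frac{\langle\chi_k'^2\rangle}{\mu_k^4}.\tag{15}$$

The upper bound, here and in Eq. (14), is approached when $u^2$ shrinks to a point, since the state $\lambda=0$ then exhausts the first sum rule. In the Neumann case the lower bound is attained, for every $w$, by $u^2=w$. Indeed, one then has $H\chi_ku=\mu_k^2\chi_ku$ and $f=-\frac1{12}\sum_k\mu_k^{-2}$. For constant $w$ this is the photon part of the result of Ref. [7].

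The oscillator of Ref. [6] has $\Phi=m_f^2y/2$ on the whole line. Then $\lambda_n=n\,m_f^2$, the squared overlaps with $e^{i\mu_ky}u$ are Poisson weights, and for $m\ll m_b$

$$f=\sum_k\frac{2}{\mu_k^2}\sum_{n\ge0}e^{-\xi_k}\frac{\xi_k^n}{n!}\,F(n/\xi_k),\qquad\xi_k=\frac{\mu_k^2}{m_f^2}.\tag{16}$$

In terms of the couplings $g_B^0$ and $g_A$ of that paper, the term $k=1$, $n=0$ reproduces its contribution $(g_B^0/e)^2\,2m^2/3m_b^2$ to $2\pi\Delta/\alpha$. The term $k=n=1$ is $(g_A/e)^2(m/m_b)^2F(m_f^2/m_b^2)$, in place of $(g_A/e)^2\,5m/12m_f$. The linear term cancels between the eigenvalues $\pm M_n$, in agreement with the remark of Ref. [7].

We now turn to arbitrary $\Phi_1$, $\Phi_2$ and $h$. When the chiralities are separated, $m$ is exponentially smaller than $h$. A correction of order $mh/m_b^2$ would then dominate over those found above, and we must determine whether one arises. From here on, each term of Eq. (10) is evaluated at its leading order, which is $h^2$.

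Let

$$s=\mu^2\,\frac{1-x}{x},\qquad P=\frac{s}{s+\mathcal M^2}.$$

Expanding Eq. (9) through order $m^2$ gives

$$m^2f=\sum_k\frac1{\mu_k^2}\int_0^1dx\;x\,\big\langle\chi\ell\,\big|\,m\,\mathcal M(1+3P)-m^2\left[1+x+3(1-x)P\right]\big|\,\chi\ell\big\rangle .\tag{17}$$

Since $\mathcal M$ is of first order in $\partial_y$, one has $[\chi,[\chi,\mathcal M]]=0$, and therefore $\langle\chi\ell|\mathcal M|\chi\ell\rangle=m\langle\chi\ell|\chi\ell\rangle$.

The term proportional to $m^2$ is needed only at $h=0$. There $P\chi\ell=(u_1\phi_1,0,u_2\phi_2,0)/\sqrt2$, where $u_i\phi_i=s(s+H_i)^{-1}\chi u_i$. Equivalently,

$$\phi_i-\frac1s\left(\phi_i''-2\Phi_i\phi_i'\right)=\chi,\qquad\phi_i'(\pm L_b)=0 .\tag{18}$$

It remains to find the expectation value of $\mathcal MP=s\,\mathrm{Re}\,(\mathcal M+i\sqrt s)^{-1}$ to first order in $h$. The bound $\|(\mathcal M+i\sqrt s)^{-1}\|\le s^{-1/2}$ makes the remainder of this expansion integrable with the weight $x\,dx$. At $h=0$,

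$$s\,(\mathcal M+i\sqrt s)^{-1}\chi\ell=\frac1{\sqrt2}\left(-i\sqrt s\,u_1\phi_1,\ u_1\phi_1',\ -i\sqrt s\,u_2\phi_2,\ u_2\phi_2'\right),\tag{19}$$

so the zeroth order vanishes. There are two first-order terms.

The first comes from inserting $h$ in the resolvent. By Eqs. (7) and (19), it is

$$\int h\,u_1u_2\left(\phi_1\phi_2+\phi_1'\phi_2'/s\right)dy .$$

The second comes from the correction to the external state, $\ell=(u_1,\delta_1,u_2,\delta_2)/\sqrt2$. Here $\delta_i(\pm L_b)=0$ and

$$Q_1^\dagger\delta_1=mu_1-hu_2,\qquad Q_2^\dagger\delta_2=mu_2-hu_1 .$$

The first and third components receive no correction, because the left and right parts of $\ell$ have equal norms. This term is $\sum_i\int\delta_i\,u_i\,\chi\phi_i'\,dy$. Define $\Theta_i$ by $\Theta_i'=\chi\phi_i'$, so that $u_i\chi\phi_i'=Q_i(u_i\Theta_i)$. An integration by parts then gives $m\sum_i\left(\langle\Theta_i\rangle_i-\langle\Theta_i\rangle_\rho\right)$. Altogether,

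$$\frac1m\langle\chi\ell|\mathcal MP|\chi\ell\rangle=\big\langle\phi_1\phi_2+\phi_1'\phi_2'/s\big\rangle_\rho+\sum_i\left(\langle\Theta_i\rangle_i-\langle\Theta_i\rangle_\rho\right).\tag{20}$$

To simplify this, let $E_i=\phi_i^2+\phi_i'^2/s-2\Theta_i$. Equation (18) implies

$$E_i'=\frac2s\left[(\phi_i'^2)'-2\Phi_i\phi_i'^2\right],\qquad\langle\phi_i^2+\phi_i'^2/s\rangle_i=\langle\chi\phi_i\rangle_i .\tag{21}$$

On eliminating $\Theta_i$, the right hand side of Eq. (20) becomes

$$\frac12\sum_i\left[\langle\chi\phi_i\rangle_i+\langle E_i\rangle_\rho-\langle E_i\rangle_i\right]-\frac12\big\langle(\phi_1-\phi_2)^2+(\phi_1'-\phi_2')^2/s\big\rangle_\rho .$$

Inserting it in Eq. (17), we obtain the general result

$$f=\frac12\sum_{i=1,2}\left[f_i+\langle U_i\rangle_\rho-\langle U_i\rangle_i\right]-\langle Z\rangle_\rho ,\tag{22}$$

where

$$\begin{aligned}f_i&=\sum_k\mu_k^{-2}\,\langle\chi_ku_i|F(H_i/\mu_k^2)|\chi_ku_i\rangle ,\\ U_i(y)&=\Gamma_i(y)-2\int^y\Phi_i\Gamma_i\,dy' ,\qquad\Gamma_i=6\sum_k\mu_k^{-2}\int_0^1dx\,x\,\frac{\phi_i'^2}{s},\\ Z(y)&=\frac32\sum_k\mu_k^{-2}\int_0^1dx\,x\left[(\phi_1-\phi_2)^2+\frac{(\phi_1'-\phi_2')^2}{s}\right].\end{aligned}\tag{23}$$

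The Higgs profile enters only through $\rho$. For a common profile and constant $h$ one has $\rho=u^2$ and $Z=0$, which gives back Eq. (11) for $m\ll\mu_1$.

As an example, take the Neumann case with constant $w$ and $\Phi_i=0$. Then $\phi_i=(1-x)\chi$, $Z=0$, $f_i=-L_b^2/18$ and $\Gamma_i=(L_b^2-y^2)/2$. For any $h$,

$$\delta\Delta=\frac{\alpha}{2\pi}\left[\frac{m^2L_b^2}{9}-\frac{m}{4L_b}\int h\,y^2\,dy\right].\tag{24}$$

If $h$ changes sign, $m=\int h\,dy/2L_b$ can be tuned to zero while the integral in Eq. (24) stays fixed. In that case a term linear in $m$ does arise.

We next show that there is no such enhancement if *the $\Phi_i$ are non-decreasing and $h\ge0$*. Since $\rho$ is then a probability density, it suffices to bound the functions in Eq. (23) pointwise. The estimate we need is a resolvent analogue of the Bakry-Émery gradient bounds for log-concave weights [15], and we derive it directly.

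Drop the index $i$ and write Eq. (18) as $(u^2\phi')'=s\,u^2(\phi-\chi)$. Let $g_\pm>0$ solve the homogeneous equation with $g_\pm'(\pm L_b)=0$, and set $\kappa_\pm=\mp g_\pm'/g_\pm$, which is positive in the interior. One has

$$\left[u^2(g_\pm'\phi-g_\pm\phi')\right]'=s\,u^2g_\pm\chi,\qquad(u^2g_\pm')'=s\,u^2g_\pm .$$

Integrating these between $y$ and $\pm L_b$ and taking the ratio gives

$$\phi\pm\frac{\phi'}{\kappa_\pm}=\bar\chi_\pm ,\tag{25}$$

where $\bar\chi_\pm$ is the average of $\chi$ over that interval with the positive weight $u^2g_\pm$. In particular, $|\bar\chi_\pm|\le\|\chi\|$.

The function $\kappa_-$ starts from zero at $-L_b$ and obeys $\kappa_-'=s+2\Phi\kappa_--\kappa_-^2$. To the left of $y$ we have $\Phi\le\Phi(y)$, so $\kappa_-$ cannot cross the positive root of $s+2\Phi(y)\kappa-\kappa^2$. The same argument, started from $+L_b$, applies to $\kappa_+$. Thus $\kappa_\pm\le\sqrt{\Phi^2+s}\mp\Phi$ at every point, and

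$$\kappa_+\kappa_-\le s,\qquad\frac1{\kappa_+}+\frac1{\kappa_-}\ge\frac{2\sqrt{\Phi^2+s}}{s}.$$

From Eq. (25) we also have

$$\phi^2+\frac{\phi'^2}{\kappa_+\kappa_-}=\frac{\kappa_+\bar\chi_+^2+\kappa_-\bar\chi_-^2}{\kappa_++\kappa_-},\qquad\left(\frac1{\kappa_+}+\frac1{\kappa_-}\right)\phi'=\bar\chi_+-\bar\chi_- .$$

Combining these relations,

$$\phi^2+\frac{\phi'^2}{s}\le\|\chi\|^2,\qquad\frac{\phi'^2}{s}\le\frac{s}{\Phi^2+s}\,\|\chi\|^2 .\tag{26}$$

If $\Phi$ is merely bounded, the same argument gives $|\phi|\le\|\chi\|$ and $|\phi'|\le(2\max|\Phi|+\sqrt s)\|\chi\|$. Integrating Eq. (18) once also gives $|\phi'|\le2s\|\chi\|/\min u^2$. Hence $\phi'^2/s$ is always bounded uniformly in $k$ and $x$, and the sums in Eq. (23) converge like $\sum_k\mu_k^{-2}$ for all profiles.

For monotonic kinks, inserting Eq. (26) in Eq. (23) yields

$$0\le Z\le3S,\qquad0\le\Gamma_i\le3S,\qquad|\Phi_i|\,\Gamma_i\le6C\int_0^1\!\sqrt{x(1-x)}\,dx=\frac{3\pi}{4}\,C .\tag{27}$$

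In the last bound we used Eq. (5) with $\beta=|\Phi_i|\sqrt{x/(1-x)}$. Moreover,

$$\langle\phi_i'^2\rangle_i/s=\langle\chi u_i|\,sH_i(s+H_i)^{-2}|\chi u_i\rangle\le\|\chi\|^2/4,$$

so $\langle\Gamma_i\rangle_i\le3S/4$.

Let $n(y)=\int_{-L_b}^yu^2\,dy'$. Exchanging the order of integration, we have

$$U(y)-\langle U\rangle=\Gamma(y)-\int_{-L_b}^{y}\Gamma\left[u^2+2\Phi\,n\right]dy'-\int_y^{L_b}\Gamma\left[u^2-2\Phi\,(1-n)\right]dy' .\tag{28}$$

Both square brackets are non-negative. Indeed, monotonicity and $(u^2)'=-2\Phi u^2$ give

$$2\Phi\,n\ge\int_{-L_b}^{y'}2\Phi u^2\ge-u^2(y'),\qquad2\Phi\,(1-n)\le\int_{y'}^{L_b}2\Phi u^2\le u^2(y').$$

Therefore $U-\langle U\rangle\le3S$. In the other direction, the definition of $U$ and Eq. (27) give

$$U(y)-\langle U\rangle\ge-\frac{3S}4-\frac{3\pi}{2}\,C\int u^2(y')\,|y-y'|\,dy' .$$

Together with $-S/3\le f_i\le2S/3$, Eq. (22) now implies

$$-\frac{49}{12}\,S-\frac{3\pi}{4}\,C\,(d_1+d_2)\ \le\ f\ \le\ \frac{11}{3}\,S ,\tag{29}$$

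where $d_i=\iint\rho(y)\,u_i^2(y')\,|y-y'|\,dy\,dy'\le2L_b$.

Thus $|\delta\Delta|$ is at most $\alpha m^2$ times a constant fixed by the photon sector. The constant does not depend on the positions or steepness of the kinks, on the shape of $h$, or on the ratio $h/m$. We do not claim that the numerical coefficients in Eq. (29) are optimal.

The exact value of $f$ can be found for thin walls. Take the split kinks of Ref. [5], $\Phi_i=m_f^2(y-y_i)/2$ with $|y_i|<L_b$, and let $m_f\to\infty$.

At fixed $k$ and $x$, integrate Eq. (18) from $y$ to the boundary on the side away from $y_i$. Since $u_i^2$ is Gaussian, this gives $|\phi_i'|\le\sqrt{2\pi}\,s\,\|\chi\|/m_f$. Since also $\langle\phi_i\rangle_i=\langle\chi\rangle_i$, the function $\phi_i$ tends uniformly to the constant $\chi(y_i)$. Write $G_{ij}=G(y_i,y_j)$. By Eq. (26) and dominated convergence, we have uniformly in $y$

$$f_i\to\tfrac23G_{ii},\qquad\Gamma_i\to0,\qquad Z\to\tfrac34\left(G_{11}+G_{22}-2G_{12}\right).$$

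The product $\Phi_i\Gamma_i$ does not vanish, because photons with $\mu_k\sim|\Phi_i(y)|$ contribute to it. Fix an interior point $y\ne y_i$, and keep $x$ and $\mu/|\Phi_i(y)|$ in compact subsets of $(0,1)$ and $(0,\infty)$. In the variable $|\Phi_i(y)|\,(y'-y)$, the coefficients of Eq. (18) tend to constants and, by Eqs. (4) and (6), $\chi$ tends to a sum of plane waves. By Eq. (26), the solutions and their first derivatives remain bounded. They therefore converge, with their derivatives, to the unique bounded solution of the equation with constant coefficients.

For $\chi=e^{i\mu y'}$ that solution is $\phi=s\chi/(s+\mu^2+2i\mu\Phi_i)$, so that

$$\frac{|\phi'|^2}{s}=\frac{x(1-x)\,\mu^2}{\mu^2+4x^2\Phi_i^2}.$$

The sum over $k$ becomes a Riemann sum with density $d\mu/\pi w(y)$. In the Neumann case there is also a term oscillating as $e^{2i\mu_k(y+L_b)}$, which averages to zero. The second bound in Eq. (26) provides an integrable majorant outside the compact sets. Hence

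$$2|\Phi_i|\,\Gamma_i\ \to\ \frac{6}{\pi w}\int_0^1dx\,x^2(1-x)\int_0^\infty\frac{2|\Phi_i|\,d\mu}{\mu^2+4x^2\Phi_i^2}=\frac1{2w(y)} ,\tag{30}$$

and the convergence is bounded, by Eq. (27).

Define the distance $R(y,y')=\big|\int_y^{y'}dy''/w\big|$. Then $U_i(y)-\langle U_i\rangle_i\to-R(y,y_i)/2$ uniformly in $y$. Up to terms which vanish uniformly in $h\ge0$, we obtain

$$f=\frac13\left(G_{11}+G_{22}\right)-\frac34\left(G_{11}+G_{22}-2G_{12}\right)-\frac14\big\langle R(y,y_1)+R(y,y_2)\big\rangle_\rho .\tag{31}$$

In the Neumann case, $g=G(\cdot,y_1)-G(\cdot,y_2)$ solves $-(wg')'=\delta(y-y_1)-\delta(y-y_2)$. It follows that $G_{11}+G_{22}-2G_{12}=R(y_1,y_2)$, and

$$f=\frac13\left(G_{11}+G_{22}\right)-R(y_1,y_2)-\frac12\langle R_\perp\rangle_\rho ,\tag{32}$$

where $R_\perp(y)$ is the distance from $y$ to the segment joining the two walls.

The first two terms are precisely what Eq. (9) gives with only the light lepton in the loop, for chiral couplings $\chi_k(y_1)$ and $\chi_k(y_2)$. This is a check on Eq. (22). The last term is due to the excited leptons, and it survives although their masses go to infinity. It vanishes only if the mass is generated between the walls. In the Randall-Sundrum geometry $R$ contains the logarithm of the warp factor, so this term has the parametric form of the enhancement observed numerically in Refs. [11,12].

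In the box, with $d=|y_1-y_2|$, one has $G_{12}=L_b^2/3-L_bd+d^2/2$. For constant $h$ the density $\rho$ concentrates between the walls, and Eq. (31) gives

$$f=\frac29\,L_b^2-2L_b\,d+\frac34\,d^2 .\tag{33}$$

A separation greater than about $0.12\,L_b$ thus reverses the sign of the correction.

We can now compare with experiment, for the box. For the muon, Eq. (14) reads

$$-3.6\times10^{-12}\ \le\ \delta\Delta_\mu\left(\frac{m_b}{1\ \mathrm{TeV}}\right)^2\ \le\ 2.9\times10^{-11}.\tag{34}$$

The measured value exceeds the SM prediction by $38(63)\times10^{-11}$ [16]. At two standard deviations, a thin common wall therefore requires $m_b\gtrsim130$ GeV. No common profile is excluded once $m_b>135$ GeV, whatever the value of $m_f$. This replaces the limits of 5 to 10 TeV in Ref. [6].

For arbitrary monotonic kinks and $h\ge0$, Eq. (29) widens the interval in Eq. (34) to $[-1.4\times10^{-9},\,1.6\times10^{-10}]$. No such configuration is excluded for $m_b>1.3$ TeV. For the electron all these shifts are smaller by $(m_e/m_\mu)^2\simeq2.3\times10^{-5}$, and at $m_b=1$ TeV they lie below the experimental error of $1.3\times10^{-13}$ [17].

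Lastly, the five-dimensional theory is an effective one. At fixed profiles, removing the photon modes above a scale $\Lambda$ changes $f$ by $O(1/\Lambda)$, and Eq. (31) presupposes $|\Phi_i|\ll\Lambda$. Dipole operators generated at the scale $\Lambda$ are an independent contribution [7]. The weak bosons and Higgs fluctuations have not been included, so the numbers above refer to the EM correction alone.

## IV. Conclusions

We have summed the one-loop EM correction to lepton $g-2$ over all the excited states of a thick brane. For a common lepton profile the result is exact in the lepton mass. In the periodic box it lies in the interval (14), which does not depend on how the lepton is confined.

For distinct profiles, at leading order in the Higgs field, the correction is determined by the ordinary differential equation (18). It remains of order $\alpha m^2$ times the squared thickness whenever the kinks are monotonic and the Higgs profile has one sign. The last condition cannot be dropped, as Eq. (24) shows. For thin walls, the excited leptons leave a finite term which measures how far outside the walls the mass is generated.

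The formula (22) also holds for non-monotonic masses, which occur in the Randall-Sundrum model, but the bound (29) has not been shown for them. That extension, and the inclusion of the weak bosons, remain open.
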